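\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{problem}{Problem}[section]

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\af}{\mathbb{A}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\Brnr}{\Br_{\mathrm{nr}}}

\begin{document}

\title[Grunwald problem modulo the solvable radical]{The Grunwald problem modulo the solvable radical and specialization in two variables}
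\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an arbitrary finite group. Over every number field containing a fixed one, we solve all Grunwald problems for $G$ away from $|G|$ whose decomposition groups are cyclic modulo the solvable radical of $G$.
It follows that every finite group has a Frattini cover for which, over such fields, all Grunwald problems away from the group order are solvable.
For these covers, the solutions can be taken among the specializations of a single Galois extension of $k(s,t)$.
We also prove, for every group and every number field, that if a Galois extension of a rational function field solves all Grunwald problems outside a finite set of primes, then one in two variables does.
\end{abstract}
\maketitle

\section{Introduction and statement of main results}

\textit{Grunwald problems}: Write $\Gamma_F$ for the absolute Galois group of a field $F$. Let $G$ be a finite group and $S$ a finite set of places of a number field $k$.

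\begin{problem}[Grunwald problem]
\label{prob}
Given continuous homomorphisms $\varphi_v:\Gamma_{k_v}\to G$ for $v\in S$, is there an epimorphism $\varphi:\Gamma_k\to G$ whose restriction to $\Gamma_{k_v}$ is conjugate to $\varphi_v$ for all $v\in S$?
\end{problem}

A solution is a $G$-extension of $k$ whose completions, inertia groups and decomposition groups at $S$ are all prescribed. We say that $G$ has the \textit{tame Grunwald property} over $k$ if there is a solution whenever $S$ consists of finite places not dividing $|G|$. A conjecture of Colliot-Th\'el\`ene implies that this property always holds (\cite[Corollary 6.3]{LA}). At places dividing $|G|$ there are obstructions (\cite{DLAN}).

The property holds for groups with a generic extension, by Saltman (\cite{Sal}). After work of Harari (\cite{Har07}) and of Harpaz and Wittenberg (\cite{HW20}), Demeio recently proved it for all solvable groups (\cite{Dem}). Boughattas and Neftin (\cite{BN}) treat certain non-solvable groups built from symmetric groups and $A_5$.

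Less is known for groups with arbitrary composition factors, even if $k$ is taken so large that the inverse Galois problem for $G$ is no obstacle. Unramified conditions at large primes were solved by D\`ebes and Ghazi (\cite{DG}), and some ramified ones by K\"onig, Legrand and Neftin (\cite{KLN}). K\"onig (\cite[Section 4.4]{Koe}) obtained all Grunwald problems outside a finite set of primes, over all number fields containing a fixed one, from an unproved Hypothesis (H) on one-parameter families of regular $G$-extensions.

\textit{Main results and structure of the paper}: Our first result applies to every finite group.

\begin{theorem}
\label{main}
For every finite group $Q$ there is a number field $k_1$ with the following property. Let $G\to Q$ be an epimorphism of finite groups with solvable kernel, let $e$ be the exponent of $G$, and let $k$ be a number field containing $k_1(\mu_e)$. Then a Grunwald problem $(\varphi_v)_{v\in S}$ for $G$ over $k$ is solvable provided that, for every finite place $v\in S$, the image $D_v$ of $\varphi_v$ satisfies:
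\begin{itemize}
\item[i)] the image of $D_v$ in $Q$ is cyclic;
\item[ii)] the Sylow $p$-subgroups of $D_v$ are abelian, where $p$ is the residue characteristic of $v$.
\end{itemize}
\end{theorem}

Condition ii) is automatic if $v\nmid |G|$, and there is no further set of exceptional primes. For many groups, condition i) is then automatic as well.

\begin{cor}
\label{cor:tame}
Let $R$ be a solvable normal subgroup of a finite group $G$, and assume that every abelian subgroup of $G$ has cyclic image in $G/R$. Then there is a number field $k_0$ such that $G$ has the tame Grunwald property over every number field $k\supseteq k_0$.
\end{cor}

This applies, for example, to all Frobenius groups and all subgroups of $\GL_2(\zz/p^m\zz)$. Moreover, the hypothesis puts no restriction on $G/R$: it is satisfied by every positive level of the Frattini tower of an arbitrary finite group (Section \ref{ex:frattini}). When $R$ can be taken abelian, as it can for those groups, one family contains all the solutions.

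\begin{theorem}
\label{thm:family}
Assume in Corollary \ref{cor:tame} that $R$ is abelian. Then there are a number field $k_0$ and a $k_0(s)$-regular $G$-extension $E|k_0(s)(t)$ such that, over every number field $k\supseteq k_0$, every Grunwald problem at finite places not dividing $|G|$ is solved by a specialization of $E$ at a point of $k^2$.

Every finite group is a quotient, by a subgroup of the Frattini subgroup, of a group $G$ to which this applies.
\end{theorem}

Thus the conclusion drawn from (H) in \cite{Koe} holds unconditionally for a cofinal class of finite groups.

In \cite[Section 4.3]{Koe} it is proposed to study the number of variables needed to solve all Grunwald problems by specialization, and it is noted that no group is known to need more than two. Let $h_k(G)$ be the least $n$ for which some $G$-extension of $k(t_1,\dots,t_n)$ solves, by specialization, all Grunwald problems outside a finite set of places. Put $h_k(G)=\infty$ if there is no such $n$.

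\begin{theorem}
\label{thm:two}
For every finite group $G$ and every number field $k$, either $h_k(G)\le 2$ or $h_k(G)=\infty$.
\end{theorem}

K\"onig and Neftin (\cite{KN}) obtained the bound $2$ for groups with a generic extension. Their Hilbert-Grunwald dimension also allows non-rational base fields, which Theorem \ref{thm:two} does not address. One variable is never enough if $G$ has a non-cyclic abelian subgroup (\cite[Section 6]{KLN}).

We do not prove the tame Grunwald property for all finite groups over large number fields, and we do not decide (H). The tame problems left open are those violating condition i). Note that taking $k_0=\qq$ in Corollary \ref{cor:tame} would solve the inverse Galois problem.

Section \ref{sec:pre} collects the results we quote. Section \ref{sec:fam} treats families and proves Theorem \ref{thm:two} and the first part of Theorem \ref{thm:family}. Section \ref{sec:hg} contains the proof of Theorem \ref{main}, the examples, and a necessary and sufficient replacement for (H).

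\textit{Ideas used in the proofs}: For Theorem \ref{main}, we take a $Q$-cover $C\to\pp^1$ on which every cyclic subgroup of $Q$ has a fixed point, and study the variety $(C\times \SL_n)/G$. It is fibred over $\pp^1$ in homogeneous spaces with solvable stabilizers. Demeio's theorem and the fibration method therefore apply, in the spirit of \cite{Har07}. The fixed points supply the required local points. To remove the Brauer--Manin obstruction, including at the primes of bad reduction of $C$, we show that all relevant Brauer classes on $C$ become constant after multiplication by $|Q|$. It then suffices to make the differences of the fixed points divisible by $|Q|$.

Theorems \ref{thm:family} and \ref{thm:two} do not use \cite{Dem}. For the first, we twist a cover of the $t$-line by corestrictions of Kummer classes, a classical device for abelian kernels (compare \cite{Sal}). We then detect fixed points by specialization, as in \cite{RY}. For the second, we develop the reduction to dimension two in \cite{KN}. Tame specializations are governed by fixed loci, these loci can be replaced by curves, and a rational surface can be made to pass through those curves.

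\section{Prerequisites}
\label{sec:pre}
\subsection{Torsors and specializations}
All varieties are quasi-projective and not necessarily irreducible. Finite groups act on them on the right. We identify $G$-torsors over a field $F$ with elements of $H^1(F,G)$, that is, with homomorphisms $\Gamma_F\to G$ up to conjugation. For a $G$-torsor $T\to U$ and $u\in U(F)$, the fibre $T_u\in H^1(F,G)$ is the \textit{specialization} at $u$. If $F$ is a complete valued field, then $T_u$ is a locally constant function of $u$, by Krasner's lemma.

For a $G$-variety $Y$ over a subfield of $F$ and a homomorphism $\varphi:\Gamma_F\to G$, put
$$Y(\varphi):=\{y\in Y(\overline F) : \gamma(y)=y\varphi(\gamma)\text{ for all }\gamma\in\Gamma_F\}.$$
This is the set of $F$-points of the twist of $Y$ by $\varphi$. In particular, $\varphi$ is a specialization of $T\to U$ if and only if $T(\varphi)\neq\emptyset$.

\begin{lemma}
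\label{lem:move}
Let $Y$ be a smooth $G$-variety containing $T$ as a dense $G$-stable open subset. Let $F$ be a complete discretely valued field of characteristic $0$. If $Y(\varphi)\ne\emptyset$, then $\varphi$ is a specialization of $T$.
\end{lemma}
\begin{proof}
By the implicit function theorem, the $F$-points of the twist of $Y$ are Zariski dense in any component which contains one.
\end{proof}

Recall Jordan's lemma: a subgroup of $G$ meeting every conjugacy class equals $G$. It makes surjectivity in Problem \ref{prob} easy to arrange. For each $g\in G$, add to $S$ a new large prime, with the unramified homomorphism sending Frobenius to $g$. Any homomorphism satisfying the enlarged set of conditions is surjective. We do this below without further mention.

If $v\nmid |G|$, then every $\varphi_v$ is tame. Its image is generated by elements $\tau,\sigma$ with $\sigma\tau\sigma^{-1}=\tau^{q}$, where $q$ is the order of the residue field $\ff_v$. If moreover $\mu_e\subset k$, where $e$ is the exponent of $G$, then $q\equiv1\bmod e$. In that case
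\begin{equation}
\label{eq:abelian}
\text{the image of $\varphi_v$ is abelian and generated by two elements.}
\end{equation}

\subsection{The Brauer--Manin obstruction}
Let $X$ be a smooth geometrically integral variety over a number field $k$. Its unramified Brauer group $\Brnr X$ is the Brauer group of a smooth compactification. This group is functorial for morphisms of smooth varieties, and it consists of constant classes for stably rational varieties (see \cite{CTS}).

We say that $X$ satisfies (BM) if $X(k)$ is dense in the set of $(x_v)\in\prod_v X(k_v)$ such that $\sum_v \mathrm{inv}_v\,\alpha(x_v)=0$ for all $\alpha\in\Brnr X$. For rationally connected varieties, this is a birational property (see \cite{Wit}). We use three results.

\begin{prop}[{Demeio, \cite[Theorem 1.1]{Dem}}]
\label{demeio}
Every homogeneous space of $\SL_n$ over a number field with finite solvable geometric stabilizers satisfies \textup{(BM)}.
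\end{prop}

A scheme over a field is \textit{split} if it has a non-empty geometrically integral open subscheme. The next statement goes back to Harari (\cite{Har94}) and is a special case of \cite[Theorem 9.31]{HW16}.

\begin{prop}
\label{fibration}
Let $X$ be a smooth, proper, irreducible variety over a number field $k$. Let $f:X\to\pp^1_k$ be a dominant morphism with rationally connected geometric generic fibre. Assume that all fibres of $f$ are split, and that the fibres over all but finitely many $k$-points satisfy \textup{(BM)}. Then $X$ satisfies \textup{(BM)}.
\end{prop}

\begin{prop}[{Lucchini Arteche, \cite[Theorem 6.2]{LA}}]
\label{constant}
Let $F$ be a finite extension of $\qq_p$, and let $P\subset\SL_n(F)$ be a finite group of order prime to $p$. Then every class in $\Brnr(\SL_{n,F}/P)$ takes a single value on the $F$-points of $\SL_{n,F}/P$.
\end{prop}

\section{Families of regular Galois extensions}
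\label{sec:fam}
\subsection{Definition and first properties}
Throughout this section, $k$ is a number field and $e$ is the exponent of $G$.

\begin{defi}
A \textit{family in $n$ variables} is a $G$-torsor $T\to U$ over a dense open subset $U\subseteq\af^n_k$. A \textit{model} of $T$ is a smooth projective $G$-variety containing $T$ as a dense $G$-stable open subset. We write $\Sp_v(T)\subseteq H^1(k_v,G)$ for the set of specializations at points of $U(k_v)$.
\end{defi}

Models exist by equivariant resolution of singularities.

\begin{lemma}
\label{lem:global}
Let $S_0$ be a finite set of places. The specializations of $T$ at $k$-points solve all Grunwald problems outside $S_0$ if and only if $\Sp_v(T)=H^1(k_v,G)$ for all $v\notin S_0$. In this case, $T$ is geometrically irreducible.
\end{lemma}
\begin{proof}
The equivalence follows from weak approximation in $\af^n$ and Krasner's lemma. For the last claim, choose a prime $v\notin S_0$ such that all geometric components of $T$ are defined over $k_v$. The image of each element of $\Sp_v(T)$ then stabilizes a component. Hence every element of $G$ does. As $G$ permutes the components transitively, Jordan's lemma shows that there is only one.
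\end{proof}

Let $T$ be a geometrically irreducible family in two variables. By Bertini's theorem, after a projective change of coordinates its function field is a $k(s)$-regular $G$-extension of $k(s)(t)$. This is a one-parameter family in the sense of \cite{Koe}.

\subsection{Tame specializations and fixed loci}
Let $\Lambda$ be the finite \'etale $k$-scheme $\Hom(\mu_e,G)$. The actions of $\Gamma_k$ and $G$ on it are given by $(\gamma\iota)(\zeta)=\iota(\gamma^{-1}\zeta)$ and $(\iota g)(\zeta)=g^{-1}\iota(\zeta)g$. For a model $Y$, put
$$\cN(Y):=\{(\iota,y)\in\Lambda\times Y : y\text{ is fixed by }\iota(\mu_e)\}.$$
This is a smooth projective $G$-variety. For almost all $v$, both $Y$ and $\cN(Y)$ extend to smooth projective $G$-schemes over the ring of integers of $k_v$.

Let $v\nmid|G|$. A homomorphism $\varphi_v$ determines $\iota_v\in\Lambda(\overline\ff_v)$ by restriction to tame inertia. Let $\sigma_v$ be the image of a Frobenius element. The tame relation says that $\Frob(\iota_v)=\iota_v\sigma_v$.

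\begin{lemma}
\label{lem:tame}
Let $Y$ be a model of a family $T$. For almost all $v$, the following are equivalent for every $\varphi_v$:
\begin{itemize}
\item[a)] $\varphi_v\in\Sp_v(T)$;
\item[b)] there is $\bar y\in Y(\overline\ff_v)$ with $(\iota_v,\bar y)\in\cN(Y)$ and $\Frob(\bar y)=\bar y\sigma_v$.
\end{itemize}
\end{lemma}
\begin{proof}
Exclude the primes dividing $|G|$ and those of bad reduction. Let $L|k_v$ be the Galois extension cut out by $\varphi_v$, with group $D$, valuation ring $O$ and maximal ideal $\mathfrak m$. Let $D$ act on $Y(O)$ and on each $Y(O/\mathfrak m^i)$ by $y\mapsto\gamma(y)\varphi_v(\gamma)^{-1}$. By properness and Lemma \ref{lem:move}, a) means that $D$ has a fixed point in $Y(O)$. Condition b) means that $D$ has a fixed point in $Y(O/\mathfrak m)$. So a) implies b).

Conversely, by smoothness, the lifts of a fixed point of $Y(O/\mathfrak m^i)$ to $Y(O/\mathfrak m^{i+1})$ form an affine space over $\ff_p$, where $p$ is the residue characteristic. The group $D$ acts on this space by affine maps. As $p\nmid |D|$, averaging gives a fixed lift. Passing to the limit gives a).
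\end{proof}

\subsection{Reduction to two variables}
In view of Lemma \ref{lem:global}, Theorem \ref{thm:two} follows from the next result.

\begin{theorem}
\label{thm:reduce}
For every family $T$ over $k$, there is a family $T'$ in two variables over $k$ such that $\Sp_v(T)\subseteq\Sp_v(T')$ for almost all $v$.
\end{theorem}
\begin{proof}
Let $Y$ be a model of $T\to U$. Embed $G$ in $\SL_N(\qq)$ with $N\ge2$, so that $G$ acts freely on $\cN(Y)\times\SL_N$.

\textit{Step 1: Replacing the fixed loci by curves.} Cut each component of $(\cN(Y)\times\SL_N)/G$ down to a curve by general hyperplanes defined over $k$. Let $B$ be the union of these curves and $Z\subset\cN(Y)\times\SL_N$ its preimage. By Bertini's theorem (\cite[Th\'eor\`eme 6.3]{Jou}), we may assume that $B$ is smooth, and that $Z$ meets each geometric component of $\cN(Y)\times\SL_N$ in an irreducible curve. Thus $Z\to\cN(Y)$ induces a bijection on geometric components.

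\textit{Step 2: Local torsors.} Let $F_1,\dots,F_r$ be the function fields of the components of $B$. A geometric point of $Z$ over the $j$-th generic point of $B$ gives a homomorphism $\theta_j:\Gamma_{F_j}\to G$ and a point $(\iota_j,y_j)\in\cN(Y)(\theta_j)$.

Put $K_j:=F_j((x))$, so that $\Gamma_{K_j}=\widehat\zz(1)\rtimes\Gamma_{F_j}$. The identity $\gamma\iota_j=\iota_j\theta_j(\gamma)$ says exactly that
$$\psi_j(\zeta\gamma):=\iota_j(\zeta)\,\theta_j(\gamma)\qquad(\zeta\in\widehat\zz(1),\ \gamma\in\Gamma_{F_j})$$
defines a homomorphism $\Gamma_{K_j}\to G$. Since the image of $\iota_j$ fixes $y_j$, we have $y_j\in Y(\psi_j)$. By Lemma \ref{lem:move}, $\psi_j$ is the specialization of $T$ at some $u_j\in U(K_j)$.

\textit{Step 3: The family $T'$.} Each $F_j$ is the function field of an irreducible curve in $\af^2_k$. After translation, these $r$ curves may be taken to be distinct. The completion of $k(s,t)$ along the $j$-th curve is $k$-isomorphic to $K_j$. By weak approximation and Krasner's lemma, there is $u\in U(k(s,t))$ such that $T_u$ becomes $\psi_j$ over $K_j$ for every $j$. Spread out $T_u$ to a family $T'$ in two variables, and let $Y'$ be a model of $T'$.

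Then $Y'(\psi_j)\neq\emptyset$. As $Y'$ is proper, we can reduce a point of this set to a point $y_j'\in Y'(\overline{F_j})$. Inertia acts trivially on $\overline{F_j}$, so $(\iota_j,y'_j)\in\cN(Y')(\theta_j)$. Together, these points define a $G$-equivariant $k$-morphism
$$\lambda:Z^\circ\to\cN(Y')$$
on a dense $G$-stable open subset $Z^\circ\subseteq Z$. It commutes with the projections to $\Lambda$.

\textit{Step 4: Comparison.} For almost all $v$, the morphism $\lambda$ and the bijection of Step 1 persist modulo $v$. Let $\varphi_v\in\Sp_v(T)$, and take $\bar y$ as in Lemma \ref{lem:tame}. The geometric component of $\cN(Y)$ modulo $v$ through $(\iota_v,\bar y)$ is stable under $z\mapsto\Frob(z)\sigma_v^{-1}$. Hence so is the corresponding component of $Z^\circ$ modulo $v$.

The latter component therefore descends to a geometrically irreducible curve over $\ff_v$. Its genus and its number of points at infinity are bounded independently of $v$. For large $v$, the Weil bound gives a point $z$ on it with $\Frob(z)=z\sigma_v$. Then $\lambda(z)=(\iota_v,\bar y')$ with $\Frob(\bar y')=\bar y'\sigma_v$. Lemma \ref{lem:tame} now gives $\varphi_v\in\Sp_v(T')$.
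\end{proof}

\subsection{Construction of families}
\begin{prop}
\label{prop:fixed}
Let $R$ be an abelian normal subgroup of $G$. There is a $\overline\qq(s)$-regular $G$-extension $E|\overline\qq(s)(t)$ with the following property. If $Y$ is a smooth projective $G$-surface with function field $E$, then any two commuting elements $a\in R$, $b\in G$ have a common fixed point on $Y$.
\end{prop}
\begin{proof}
List all such pairs as $(a_1,b_1),\dots,(a_r,b_r)$. Every element of $G$ occurs among the $b_j$. Put $K:=\overline\qq(s,t)$ and $K_j:=\overline\qq(s)((t-j))$. For a non-zero element $y$ of a field $F\supseteq\overline\qq$, let $\chi_y:\Gamma_F\to\zz/e\zz$ be the Kummer character of $y^{1/e}$, taken with respect to $\exp(2\pi i/e)$.

Apply Riemann's existence theorem to the tuple $(b_1,b_1^{-1},\dots,b_r,b_r^{-1})$ and the points $t=1,-1,\dots,r,-r$. This gives an epimorphism $\psi_0:\Gamma_K\to G$. For suitable embeddings $\overline K\subset\overline{K_j}$, its restriction to $\Gamma_{K_j}$ is $b_j^{\chi_{t-j}}$.

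Let $\Gamma_K$ act on $R$ by conjugation through $\psi_0$. For every $1$-cocycle $z:\Gamma_K\to R$, the product $z\psi_0$ is a homomorphism. Cohomologous cocycles give conjugate homomorphisms.

Let $L_j$ be the fixed field of $\psi_0^{-1}(\langle b_j\rangle)$. It is contained in $K_j$, so it has a place $w_j$ above $t=j$ with completion $K_j$. By weak approximation, choose $y_j\in L_j^\times$ such that
\begin{itemize}
\item $y_j/s$ is an $e$-th power in the completion at $w_j$;
\item $y_j$ is an $e$-th power in the completion at every other place of $L_j$ above $t=1,\dots,r$.
\end{itemize}
The group $\Gamma_{L_j}$ fixes $a_j$, so $a_j^{\chi_{y_j}}$ defines a class in $H^1(L_j,R)$. Let $\xi_j\in H^1(K,R)$ be its corestriction. The restriction of $\xi_j$ to $K_i$ is the sum of the local corestrictions at the places of $L_j$ above $t=i$. It is therefore trivial for $i\ne j$, and equal to the class of $a_j^{\chi_s}$ for $i=j$.

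Let $z$ represent $\sum_j\xi_j$, and put $\psi:=z\psi_0$. Then $\psi|_{\Gamma_{K_j}}$ is conjugate to
$$\psi_j:=a_j^{\chi_s}\,b_j^{\chi_{t-j}}.$$
In particular, the image of inertia at $t=j$ is generated by a conjugate of $b_j$. By Jordan's lemma, $\psi$ is surjective on the absolute Galois group of $\overline{\qq(s)}(t)$. So $\psi$ defines a $\overline\qq(s)$-regular $G$-extension $E|K$.

The generic point of $Y$ shows that $Y(\psi)\ne\emptyset$, and hence $Y(\psi_j)\neq\emptyset$. A point of $Y(\psi_j)$ is defined over $\overline\qq((s^{1/e}))(((t-j)^{1/e}))$. Using properness, specialize it first at $t=j$ and then at $s=0$. Both steps commute with the group $\mu_e\times\mu_e$ acting on the two radicals, and this group acts trivially on $\overline\qq$. The resulting point of $Y(\overline\qq)$ is thus fixed by $a_j$ and $b_j$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{thm:family}]
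Take $E$ and $Y$ as in Proposition \ref{prop:fixed}. Let $A\le G$ be an abelian subgroup with two generators, viewed as a quotient of $\zz^2$. The map $\zz^2\to G/R$ has cyclic image. By the elementary divisor theorem, its kernel contains a member of a basis of $\zz^2$. Hence $A=\langle a,b\rangle$ with $a\in R$, and $A$ fixes a point $y_A\in Y(\overline\qq)$.

Choose a number field $k_0\supseteq\qq(\mu_e)$ over which $E$, $Y$, the action of $G$ and all the points $y_A$ are defined. Let $k\supseteq k_0$, and let $v\nmid|G|$ be a prime of $k$. By \eqref{eq:abelian}, the image of any $\varphi_v$ is one of the groups $A$, and then $y_A\in Y(\varphi_v)$. Lemmas \ref{lem:move} and \ref{lem:global} complete the proof.
\end{proof}

\section{Problems of Hilbert-Grunwald type}
\label{sec:hg}
\subsection{Main result}
We begin by choosing the field $k_1$.

\begin{lemma}
\label{lem:curve}
Let $Q$ be a finite group. There are a totally imaginary number field $k_1$, a smooth projective geometrically irreducible curve $C$ over $k_1$ with a faithful action of $Q$, and a finite set $\Sigma\subset C(k_1)$, such that:
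\begin{itemize}
\item[a)] $C/Q\cong\pp^1$, and $\Sigma$ contains all ramification points of $C\to C/Q$;
\item[b)] every cyclic subgroup of $Q$ fixes a point of $\Sigma$;
\item[c)] for all $c,c'\in\Sigma$, there is a divisor $z$ on $C$ with $c-c'\sim |Q|\,z$.
\end{itemize}
\end{lemma}
\begin{proof}
Apply Riemann's existence theorem to the tuple formed by the pairs $(q,q^{-1})$ with $q\neq1$. This gives $C$ and $\Sigma$ over $\overline\qq$ satisfying a) and b). Property c) holds over $\overline\qq$ because the group of $\overline\qq$-points of the Jacobian is divisible. Only finitely many points, divisors, functions and automorphisms are involved, so they are all defined over a totally imaginary number field.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $k_1$, $C$ and $\Sigma$ from Lemma \ref{lem:curve}, and work over $k$. Let $\pi:G\to Q$ be the given epimorphism and $R$ its kernel. Embed $G$ in $\SL_n(\qq)$, and let $G$ act on $C\times\SL_n$ by $(c,h)g=(c\,\pi(g),hg)$. This action is free, so
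$$\rho:C\times\SL_n\longrightarrow X:=(C\times\SL_n)/G$$
is a $G$-torsor over a smooth geometrically integral variety.

For a field $F\supseteq k$ and $\varphi:\Gamma_F\to G$, we have $\SL_n(\varphi)\ne\emptyset$, because $H^1(F,\SL_n)$ is trivial. Consequently:
\begin{equation}
\label{eq:lift}
\text{each $c\in C(\pi\circ\varphi)$ yields a point $\rho(c,h)\in X(F)$ with specialization $\varphi$.}
\end{equation}

\textbf{Claim 1}: $X$ satisfies (BM).

Consider the map $f:X\to C/Q=\pp^1$. Left multiplication by $\SL_n$ preserves its fibres, and the geometric fibres away from the branch points are isomorphic to $\SL_n/R$. So the geometric generic fibre is unirational, and the fibres over non-branch $k$-points satisfy (BM) by Proposition \ref{demeio}.

Extend $f$ to a smooth compactification $X^c\to\pp^1$. The fibres over non-branch points contain the corresponding fibres of $f$ as open subschemes, so they are split.

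Now let $t_0$ be a branch point. It is the image of some $c\in\Sigma$. Let $F$ be the completion of $k(\pp^1)$ at $t_0$. The completion of $k(C)$ at $c$ is a totally ramified extension $F(\varpi^{1/m})$, where $\varpi$ is a uniformizer of $F$ and $m\mid e$. The corresponding homomorphism $\Gamma_F\to Q$ factors through $\mathrm{Gal}(F(\varpi^{1/e})|F)$, which is cyclic of order $e$ because $\mu_e\subset k$. It therefore lifts to $G$.

By \eqref{eq:lift}, $f$ has a section over $F$. This extends to a section of $X^c$ over the valuation ring of $F$. As $X^c$ is regular, the section meets the fibre over $t_0$ in a smooth $k$-point of that fibre. So this fibre is split too, and Proposition \ref{fibration} proves the claim.

\medskip
For $c\in\Sigma$, put $x_c:=\rho(c,1)\in X(k)$.

\textbf{Claim 2}: For $\alpha\in\Brnr X$, the value $\alpha(x_c)\in\Br k$ does not depend on $c\in\Sigma$.

Let $\beta\in\Br C$ be the restriction of $\rho^*\alpha$ to $C\times\{1\}$, so that $\alpha(x_c)=\beta(c)$. The generic fibre of the projection $\mathrm{pr}:C\times\SL_n\to C$ is rational over $k(C)$. Hence the unramified class $\rho^*\alpha$ is constant on it. Evaluating at $1$, and using that the Brauer group of a smooth integral variety injects into that of its function field, we get $\rho^*\alpha=\mathrm{pr}^*\beta$.

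Since $\rho^*\alpha$ is $G$-invariant and $\mathrm{pr}^*$ is injective, $\beta$ is $Q$-invariant. Therefore
$$|Q|\,\beta=\sum_{q\in Q}q^*\beta .$$
The right side is the pullback of the corestriction of $\beta$ to $\Br\pp^1_k=\Br k$. So $|Q|\beta$ is constant.

Evaluation of a Brauer class on $C$ extends additively to divisors by corestriction. It vanishes on principal divisors (\cite[Section 6.4]{CTS}). Write $c-c'\sim|Q|z$. Then $z$ has degree $0$, so constant classes vanish on it, and
$$\beta(c)-\beta(c')=(|Q|\beta)(z)=0.$$
This proves the claim.

\medskip
Let $v\in S$ be a finite place. By condition i) and Lemma \ref{lem:curve}b), the group $D_v$ fixes some $c\in\Sigma$. Hence $h\mapsto\rho(c,h)$ induces a $k$-morphism $\SL_n/D_v\to X$, which sends the class of $1$ to $x_c$. Choose $h\in\SL_n(\varphi_v)$. Let $y_v\in(\SL_n/D_v)(k_v)$ be its class, and let $x_v\in X(k_v)$ be the image of $y_v$. The specialization of $\rho$ at $x_v$ is $\varphi_v$.

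\textbf{Claim 3}: For $\alpha\in\Brnr X$, we have $\alpha(x_v)=\alpha(x_c)$ in $\Br k_v$.

Subtracting a constant and taking primary components, we may assume that $\alpha(x_c)=0$ and that the order of $\alpha$ is a power of a prime $\ell$. Let $P$ be a Sylow $\ell$-subgroup of $D_v$. The finite \'etale map $\SL_n/P\to\SL_n/D_v$ has degree prime to $\ell$. So $y_v$ lifts to a point $y'$ over a finite extension $F|k_v$ of degree prime to $\ell$.

The pullback $\alpha'$ of $\alpha$ to $\SL_n/P$ is unramified and vanishes at the class of $1$. If $\ell\ne p$, then $\alpha'(y')=0$ by Proposition \ref{constant}. If $\ell=p$, then $P$ is abelian by condition ii). As $\mu_e\subset k$, Fischer's theorem and the no-name lemma show that $\SL_n/P$ is stably $k$-rational, and so $\alpha'=0$. In both cases $\alpha(x_v)$ vanishes over $F$. Since $[F:k_v]$ is prime to $\ell$, it vanishes over $k_v$.

\medskip
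At every other place, let $x_v$ be $x_{c_0}$, for one fixed $c_0\in\Sigma$. This also covers the archimedean places in $S$, which are complex. By Claims 2 and 3 and global reciprocity,
$$\sum_v\mathrm{inv}_v\,\alpha(x_v)=\sum_v\mathrm{inv}_v\,\alpha(x_{c_0})=0\qquad\text{for all }\alpha\in\Brnr X.$$
By Claim 1, there is $x\in X(k)$ arbitrarily close to $x_v$ for all $v\in S$. By Krasner's lemma, the specialization of $\rho$ at $x$ restricts to $\varphi_v$ for $v\in S$. The unramified conditions added to force surjectivity satisfy i) and ii), so the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tame}]
Put $Q:=G/R$ and $k_0:=k_1(\mu_e)$. If $v\nmid|G|$, then $D_v$ is abelian by \eqref{eq:abelian}. Conditions i) and ii) therefore hold.
\end{proof}

\subsection{Example: Frattini covers of an arbitrary finite group}
\label{ex:frattini}
Let $Q$ be a finite group, and let $\widetilde Q\to Q$ be its universal Frattini cover (see \cite[Chapter 22]{FJ}). The profinite group $\widetilde Q$ is projective and finitely generated, and its order involves only primes dividing $|Q|$. The kernel $N_0$ of $\widetilde Q\to Q$ is pronilpotent. Define
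$$N_n:=\Phi(N_{n-1}),\qquad Q_n:=\widetilde Q/N_n,$$
where $\Phi$ denotes the Frattini subgroup. Each $Q_n$ is a finite Frattini cover of $Q=Q_0$, and each kernel $N_{n-1}/N_n$ is abelian. Taken one prime at a time, these groups underlie Fried's modular towers (\cite{Fri}).

\begin{lemma}
\label{lem:frattini}
For $n\ge1$, every abelian subgroup of $Q_n$ has cyclic image in $Q_{n-1}$.
\end{lemma}
\begin{proof}
Suppose that an abelian subgroup $A\le Q_n$ has non-cyclic image $B$. Choose an epimorphism $B\to(\zz/\ell\zz)^2$, with $\ell$ prime. Pulling back a non-abelian group of order $\ell^3$ gives a non-abelian central extension $\widehat B$ of $B$ by $\zz/\ell\zz$.

Let $M$ be the $Q_{n-1}$-module coinduced from the trivial $B$-module $\zz/\ell\zz$. By Shapiro's lemma, $H^2(Q_{n-1},M)\cong H^2(B,\zz/\ell\zz)$. Hence there is an extension $H$ of $Q_{n-1}$ by $M$ such that the preimage of $B$ in $H$ maps to $\widehat B$, compatibly with the projections to $B$.

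By projectivity, $\widetilde Q\to Q_{n-1}$ lifts to $H$. The lift sends $N_{n-1}$ into the elementary abelian group $M$, so it factors through $Q_n$. Thus $A$ maps to an abelian subgroup of $\widehat B$ which surjects onto $B$. This subgroup and the centre generate $\widehat B$, so $\widehat B$ is abelian. This is a contradiction.
\end{proof}

So $G=Q_n$ and $R=N_{n-1}/N_n$ satisfy the hypothesis of Theorem \ref{thm:family}, whose proof is now complete. Corollary \ref{cor:tame}, applied with $R$ the kernel of the map to $Q$, gives a larger class.

\begin{cor}
Let $Q$ be any finite group, and let $G$ be any finite extension of $Q_1$ by a solvable group. Then $G$ has the tame Grunwald property over every number field containing $k_1(\mu_e)$, where $e$ is the exponent of $G$ and $k_1$ depends only on $Q$.
\end{cor}

\subsection{Example: Linear groups of degree two and Frobenius groups}
\begin{cor}
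Each of the following groups has the tame Grunwald property over all number fields containing a suitable fixed one:
\begin{itemize}
\item[a)] any subgroup of $\GL_2(\zz/p^m\zz)$, with $p$ prime;
\item[b)] $\GL_2(\zz/n\zz)$ and $\SL_2(\zz/n\zz)$, for any $n$;
\item[c)] any finite Frobenius group.
\end{itemize}
\end{cor}
\begin{proof}
a) The map to $\mathrm{PGL}_2(\ff_p)$ has solvable kernel. An abelian subgroup of $\GL_2(\ff_p)$ containing a non-scalar matrix $x$ lies in $\ff_p[x]^\times$. The quotient $\ff_p[x]^\times/\ff_p^\times$ is cyclic, of order $p-1$, $p$ or $p+1$. So Corollary \ref{cor:tame} applies.

b) These groups are direct products of groups as in a), and local conditions can be met one factor at a time.

c) The Frobenius kernel is nilpotent, and the abelian subgroups of a Frobenius complement are cyclic. Again Corollary \ref{cor:tame} applies.
\end{proof}

\subsection{What remains of the Grunwald problem over large number fields}
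Hypothesis (H) of \cite{Koe} asks for a regular $G$-extension of $\overline\qq(s)(t)$ with rational branch points, in which every non-trivial cyclic subgroup occurs as an inertia group and every decomposition group at a branch point is the full centralizer of inertia. It implies condition c) below: for $\tau\neq1$, take the curve above a branch point with inertia group $\langle\tau\rangle$. The results of Section \ref{sec:fam} show that c) is exactly what specialization of families requires.

\begin{theorem}
For a finite group $G$, the following are equivalent:
\begin{itemize}
\item[a)] $h_k(G)<\infty$ for some number field $k$.
\item[b)] There is a number field $k_0$ with $h_k(G)\le2$ for all number fields $k\supseteq k_0$.
\item[c)] $G$ acts faithfully on a smooth projective irreducible variety $Y$ over $\overline\qq$ with $Y/G$ rational, in such a way that for all commuting $\tau,\sigma\in G$, some component of the fixed locus $Y^\tau$ is stable under $\sigma$.
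\end{itemize}
\end{theorem}
\begin{proof}
Clearly b) implies a).

Assume a), and let $Y$ be a model of a family realizing it. By Lemma \ref{lem:global}, $Y$ is geometrically irreducible. Choose a large prime $v$ which splits completely in a number field containing $k(\mu_e)$, over which all components of all the $Y^\tau$ are defined. For commuting $\tau,\sigma$, there is a $\varphi_v$ sending a generator of tame inertia to $\tau$ and a Frobenius element to $\sigma$. Lemma \ref{lem:tame} gives a point $\bar y$ of $Y^\tau$ modulo $v$ with $\Frob(\bar y)=\bar y\sigma$. Frobenius preserves each component, so $\sigma$ preserves the component through $\bar y$. Reduction modulo $v$ is a bijection on components, so c) holds.

Assume c). Choose $k_0\supseteq\qq(\mu_e)$ over which the $G$-variety $Y$, a birational map from $Y/G$ to an affine space, and all components of all the $Y^\tau$ are defined. Let $k\supseteq k_0$, and let $v$ be a large prime of $k$. For any $\varphi_v$, the images $\tau$ and $\sigma$ of a generator of tame inertia and of a Frobenius element commute. Apply the Lang--Weil estimate to the twist by $\sigma$ of a $\sigma$-stable component of $Y^\tau$ modulo $v$. This gives condition b) of Lemma \ref{lem:tame}. So $h_k(G)<\infty$ by Lemma \ref{lem:global}, and Theorem \ref{thm:two} gives $h_k(G)\le2$.
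\end{proof}

We do not know whether c) holds for every finite group. A concrete test case is $G=\mathrm{PSL}_2(\ff_p)$ for large $p$. Its only non-cyclic abelian subgroups are Klein four-groups. Over large number fields, Theorem \ref{main} thus solves every Grunwald problem for $G$ away from $|G|$ in which no decomposition group is a Klein four-group.

\end{document}
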